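\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dD}{\dot\Delta}
\newcommand{\dS}{\dot S}
\newcommand{\dB}{\dot B}
\newcommand{\tL}{\widetilde L}
\newcommand{\ts}{\widetilde\sigma}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{A short proof of global well-posedness for the 3D inhomogeneous\\ incompressible Navier--Stokes and MHD equations}
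\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the 3D inhomogeneous incompressible Navier--Stokes equations in critical Besov spaces, with a density whose variation may be arbitrarily large. We give a short proof of the well-posedness theorem of Zhai and Yin (J. Differential Equations 262:1359--1412, 2017). It rests on one estimate for the Stokes system with variable density. In the $L^2$ framework this estimate follows from a discrete Gronwall inequality in the frequency variable and the spectral theorem. Cauchy's integral formula then carries it to the $L^p$ framework. The proof covers all $1<p<6$, gives uniqueness in the whole range, and yields bounds that do not grow in time. It applies to the inhomogeneous MHD equations as well.
\end{abstract}

\section{Introduction and the main results}

We consider first the Cauchy problem in $\R^3$ for an incompressible fluid of variable density $\rho$, velocity $u$ and pressure $\Pi$:
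\[
\partial_t\rho+u\cdot\nabla\rho=0,\qquad
\rho(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla\Pi=0,\qquad \diverg u=0 .
\]
In the absence of vacuum, the unknown $a=\rho^{-1}-1$ puts it in the form
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_ta+u\cdot\nabla a=0,\\
&\partial_tu+u\cdot\nabla u-(1+a)(\Delta u-\nabla\Pi)=0,\\
&\diverg u=0,\qquad (a,u)|_{t=0}=(a_0,u_0).
\end{aligned}\right.
\end{equation}
The rescaling $(a,u)(t,x)\mapsto(a,\lambda u)(\lambda^2t,\lambda x)$ preserves the equations, and $\dB^{3/q}_{q,1}\times\dB^{-1+3/p}_{p,1}$ is a critical space for the data.

For densities close to a constant, the theory in these spaces was developed by Danchin \cite{D03}, Abidi \cite{A07}, and Abidi and Paicu \cite{AP07}. Danchin and Mucha \cite{DM12} obtained existence and uniqueness for all $p<6$ by a contraction argument in Lagrangian coordinates.

For large variations of the density, Abidi, Gui and Zhang treated $p=2$ in \cite{AGZ12} and $3\le p\le4$ in \cite{AGZ13}, under restrictions on $q$. Zhai and Yin extended their results as follows.

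\begin{theorem}[{\cite[Theorem 1.2]{ZY}}]\label{thZY}
Suppose that $1<q\le p<\frac{5+\sqrt{17}}2$ and $\frac12-\frac1p\le\frac1q\le\frac1p+\frac13$. If $a_0\in\dB^{3/q}_{q,1}$, $1+a_0\ge\kappa>0$, $u_0\in\dB^{-1+3/p}_{p,1}$ and $\diverg u_0=0$, then \eqref{NS} has a local solution in the class \eqref{class} below. It is unique if $a_0\in B^{3/q}_{q,1}$, $3\le p\le4$ and $q\le2$. If $u_0$ is small in terms of $\|a_0\|_{B^{3/q}_{q,1}}$, the solution is global, and its norm on $[0,t]$ is at most
\[
C\big(\|a_0\|_{B^{3/q}_{q,1}}+\|u_0\|_{\dB^{-1+3/p}_{p,1}}\big)\exp\big(C\exp(Ct^{1/2})\big).
\]
\end{theorem}

Their proof combines an elliptic estimate at the scaling of $L^2$, smooth approximation and compactness, a separate uniqueness argument, and $L^2$, $H^1$ and $H^2$ estimates for the difference between $u$ and a solution with constant density.

Parts of this theorem have since been approached in other ways. Burtea \cite{Bu} proved local well-posedness for $\frac65<p=q<4$, even with variable viscosity, through a Stokes estimate whose constant grows exponentially in time. For $p=q=2$, Xu \cite{Xu} proved a Stokes estimate that is uniform in time, using the heat semigroup and the Riesz transforms of $\diverg(\rho^{-1}\nabla)$. Time-weighted energy methods handle merely bounded densities when $u_0$ lies in an $L^2$-based critical space \cite{Z20,DW,HSWZ}. They also give uniform bounds for $(a_0,u_0)\in\dB^{1/2}_{6,1}\times\dB^{1/2}_{2,1}$ \cite{AGZ24}.

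Our purpose is to derive the whole of Theorem \ref{thZY} from a single linear estimate. For the system
\[
\rho(x)\partial_tw-\Delta w+\nabla P=f,\qquad\diverg w=0,\qquad w|_{t=0}=0,
\]
we show that, for every $1<p<6$,
\[
\|(\partial_tw,\nabla^2w,\nabla P)\|_{L^1(\R_+;\dB^{-1+3/p}_{p,1})}\le C\|f\|_{L^1(\R_+;\dB^{-1+3/p}_{p,1})},
\]
where $C$ depends only on $p$, $\inf\rho$ and $\|\rho-1\|_{\dB^{3/p}_{p,1}}$. Two observations make the proof short.

First, we apply the $L^2$ elliptic estimate to the high-frequency \emph{tails} of the unknown instead of its dyadic blocks. Each tail is then controlled by the preceding ones, so Gronwall's lemma closes the estimate with no smallness of the density. This settles $p=2$.

Second, we freeze the density at a complex number $z$ and integrate against $(z-\rho)^{-1}dz$. This inverts the system up to a commutator that improves the Lebesgue exponent. At most three such steps lead from $2$ to $p$.

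We have not found these two arguments in the literature on \eqref{NS}. The other ingredients are borrowed. The Lagrangian contraction is that of \cite{DM12}. The self-adjoint Stokes operator is used for the same purpose in \cite{Xu}, and summation over dyadic pieces of the data appears in \cite{Z20}. Commutators that improve integrability are used in \cite{ZY,Bu}. Freezing coefficients is the classical method of Levi; see \cite{H26} for a recent pointwise version for \eqref{NS} with $C^1$ density.

Our first result is the following.

\begin{theorem}\label{th1}
Let $1<q\le p<6$ and $\frac1q\le\frac1p+\frac13$. Let $a_0\in\dB^{3/q}_{q,1}$ with $1+a_0\ge\kappa>0$, and let $u_0\in\dB^{-1+3/p}_{p,1}$ with $\diverg u_0=0$. For some $T>0$, system \eqref{NS} has a unique solution such that
\begin{equation}\label{class}
\begin{gathered}
a\in C([0,T];\dB^{3/q}_{q,1})\cap\tL^\infty_T(\dB^{3/q}_{q,1}),\qquad\nabla\Pi\in L^1_T(\dB^{-1+3/p}_{p,1}),\\
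u\in C([0,T];\dB^{-1+3/p}_{p,1})\cap\tL^\infty_T(\dB^{-1+3/p}_{p,1})\cap L^1_T(\dB^{1+3/p}_{p,1}).
\end{gathered}
\end{equation}
There are $c,C>0$, depending only on $p,q,\kappa$ and an upper bound for $\|a_0\|_{\dB^{3/p}_{p,1}}$, such that if $\|u_0\|_{\dB^{-1+3/p}_{p,1}}\le c$, then the solution is global and, for all $t>0$,
\begin{gather}
\|a\|_{\tL^\infty_t(\dB^{3/q}_{q,1})}\le C\|a_0\|_{\dB^{3/q}_{q,1}},\label{abound}\\
\|u\|_{\tL^\infty_t(\dB^{-1+3/p}_{p,1})}+\|u\|_{L^1_t(\dB^{1+3/p}_{p,1})}+\|\nabla\Pi\|_{L^1_t(\dB^{-1+3/p}_{p,1})}\le C\|u_0\|_{\dB^{-1+3/p}_{p,1}}.\label{ubound}
\end{gather}
If $a_0\in B^{3/q}_{q,1}$, one may replace $\dB^{3/q}_{q,1}$ by $B^{3/q}_{q,1}$ in \eqref{class} and \eqref{abound}.
\end{theorem}

\begin{remark}
Since $B^{3/q}_{q,1}\hookrightarrow\dB^{3/q}_{q,1}\hookrightarrow\dB^{3/p}_{p,1}$, Theorem \ref{th1} contains Theorem \ref{thZY}. It also covers the range $\frac{5+\sqrt{17}}2\le p<6$ left open in \cite{ZY}. We have corrected evident misprints in the statement in the arXiv version of \cite{ZY}. The pressure gradient is bounded with index $-1+\frac3p$, as at the end of the proof there. The norm of $a_0$ is that of $B^{3/q}_{q,1}$. Continuity of $a$ in this inhomogeneous space presupposes that $a_0$ belongs to it.
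\end{remark}

The second theorem of \cite{ZY} concerns a conducting fluid with magnetic field $B$:
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\partial_ta+u\cdot\nabla a=0,\\
&\partial_tu+u\cdot\nabla u-(1+a)(\Delta u-\nabla\Pi)=(1+a)B\cdot\nabla B,\\
&\partial_tB+u\cdot\nabla B-\diverg(\ts(a)\nabla B)=B\cdot\nabla u,\\
&\diverg u=0,\qquad(a,u,B)|_{t=0}=(a_0,u_0,B_0).
\end{aligned}\right.
\end{equation}
Here $\ts$ is smooth and positive on $(-1,\infty)$. For densities close to a constant, see \cite{AP08}. The same proof gives our second result.

\begin{theorem}\label{th2}
Let $p,q,a_0,u_0$ be as in Theorem \ref{th1}, and let $B_0\in\dB^{-1+3/p}_{p,1}$. For some $T>0$, system \eqref{MHD} has a unique solution satisfying \eqref{class}, with $B$ in the same class as $u$.

Suppose now that $\ts$ is constant. Then $\diverg B_0=0$ implies $\diverg B=0$. Moreover, if $\|(u_0,B_0)\|_{\dB^{-1+3/p}_{p,1}}\le c$, the solution is global and satisfies \eqref{abound}--\eqref{ubound} with $(u,B)$ and $(u_0,B_0)$ in place of $u$ and $u_0$. Here $c$ and $C$ may also depend on $\ts$.

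The last sentence of Theorem \ref{th1} remains valid in both cases.
\end{theorem}

\begin{remark}
In \cite{ZY} the condition $\diverg B=0$ is listed in the system for variable $\ts$ too. In that case it is not propagated by the equations, so it has to be omitted. To see this, take $u_0=0$ and $a_0,B_0\in C_c^\infty$ with $\diverg B_0=0$, such that $\ts(a_0)=\text{const}+x_1$ and $B_0=(x_2^2,0,0)$ near the origin. By uniqueness, the solution is the one obtained for $p=q=2$. By Lemmas \ref{product} and \ref{compo}, $\ts(a)\nabla B$ is then continuous in time with values in $\dB^{-1/2}_{2,1}$. If $\diverg B$ vanished, the third equation would give $\sum_{i,j}\partial_j\partial_i(\ts(a)\partial_iB^j)=0$ up to $t=0$. But at $t=0$ this expression equals $2$ near the origin.
\end{remark}

Section 2 contains the facts on Besov spaces that we need. Section 3 proves the elliptic estimate, and Section 4 the estimate for the Stokes system. The local and global parts of Theorem \ref{th2} are proved in Sections 5 and 6, and Theorem \ref{th1} is obtained as the case $B=0$.

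\medskip\noindent\textbf{Notations.}
The exponent $p\in(1,6)$ is fixed throughout, and
\[
X_r=\dB^{-1+3/r}_{r,1},\qquad X=X_p,\qquad Y=\dB^{3/p}_{p,1},\qquad\cY=\mathbb C\oplus Y .
\]
We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$ and $[\cdot,\cdot]$ for the commutator. The Leray projector is $\mathbb P$, and $\mathbb Q=\mathrm{Id}-\mathbb P$. The symbol $\cP$ stands for either $\mathbb P$ or $\mathrm{Id}$: the first choice serves for the velocity, the second for the magnetic field. Constants implicit in $\lesssim$ never depend on $T$. If $T=\infty$, then $[0,T]$ means $[0,\infty)$.

\section{Preliminaries}

Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge\frac43$. Set $\dS_j=\chi(2^{-j}D)$, $\dD_j=\dS_{j+1}-\dS_j$, and
\[
\|f\|_{\dB^s_{r,1}}=\sum_{j\in\Z}2^{js}\|\dD_jf\|_r,\qquad
\|f\|_{\tL^\infty_T(\dB^s_{r,1})}=\sum_{j\in\Z}2^{js}\|\dD_jf\|_{L^\infty_T(L^r)} .
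\]
As usual we require $\dS_jf\to0$ uniformly as $j\to-\infty$, so that $\dB^s_{r,1}$ is complete for $s\le3/r$. We use the following textbook facts \cite[Chapter 2]{BCD}.
\begin{itemize}
\item[(a)] If $\widehat f$ is supported in a ball $|\xi|\lesssim2^j$ and $r\le n$, then $\|\nabla^kf\|_n\lesssim2^{j(k+3/r-3/n)}\|f\|_r$. If it is supported in an annulus $|\xi|\simeq2^j$, then $\|\nabla f\|_r\simeq2^j\|f\|_r$. Hence $\dB^s_{r,1}\hookrightarrow\dB^{s-3/r+3/n}_{n,1}$, the spaces $X_r$ increase with $r$, $\|\nabla f\|_X\simeq\|f\|_Y$, and $Y$ embeds in the continuous functions vanishing at infinity. The operator $\mathbb P$ is bounded on all these Besov spaces.
\item[(b)] For $s\le3/r$ one has $\|\sum_jf_j\|_{\dB^s_{r,1}}\lesssim\sum_j2^{js}\|f_j\|_r$ if each $\widehat f_j$ is supported in an annulus $|\xi|\simeq2^j$. Balls $|\xi|\lesssim2^j$ suffice when $s>0$.
\item[(c)] If $b\in Y$ takes values in a compact interval $J\ni0$ and $F$ is smooth near $J$, then $\|F(b)-F(0)\|_Y\le C\|b\|_Y$. The constant depends on $J$ and on bounds for finitely many derivatives of $F$ near $J$.
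\item[(d)] For $s>0$, $B^s_{r,1}=L^r\cap\dB^s_{r,1}$ and $\|f\|_{\tL^\infty_T(B^s_{r,1})}\lesssim\|f\|_{L^\infty_T(L^r)}+\|f\|_{\tL^\infty_T(\dB^s_{r,1})}$.
\end{itemize}
For a finite measure $\mu$ we have $[\phi,\mu*]w(x)=\int(\phi(x)-\phi(x-y))\,d\mu(y)\,w(x-y)$. Therefore
\begin{equation}\label{comm}
\|[\phi,\mu*]w\|_{r_1}\le\|\nabla\phi\|_m\|w\|_{r_2}\int|y|\,d|\mu|,\qquad\frac1{r_1}=\frac1m+\frac1{r_2}.
\end{equation}
The same holds for convolution in $(t,x)$, with $L^1$ norms in time, if $\phi$ does not depend on $t$.

Recall Bony's paraproduct $\dot T_bf=\sum_j\dS_{j-1}b\,\dD_jf$. The next lemma gives both the usual product law and a gain of integrability for $bf-\dot T_bf$.

\begin{lemma}\label{product}
Let $1<r_1\le r_2<\infty$, $\frac1{r_1}-\frac1{r_2}\le\frac1p$ and $s_1-\frac3{r_1}=s_2-\frac3{r_2}$. Assume that
\[
s_1\le3\min\{\tfrac1p,\tfrac1{r_1}\},\qquad s_2>-3\min\{\tfrac1p,1-\tfrac1{r_2}\}.
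\]
Then $\|bf-\dot T_bf\|_{\dB^{s_1}_{r_1,1}}\lesssim\|b\|_Y\|f\|_{\dB^{s_2}_{r_2,1}}$. If $r_1=r_2$, the same bound holds for $bf$. Both statements also hold with $\tL^\infty_T$ norms throughout.
\end{lemma}

\begin{proof}
We have $bf-\dot T_bf=\sum_j\dD_jb\,\dS_{j-1}f+\sum_{|j-k|\le1}\dD_jb\,\dD_kf$. Put $\beta_j=2^{3j/p}\|\dD_jb\|_p$, so that $\|\dD_jb\|_m\lesssim\beta_j2^{-3j/m}$ for $m\ge p$.

For the first sum, take $\frac1m=\min\{\frac1p,\frac1{r_1}\}$ and $\frac1n=\frac1{r_1}-\frac1m$. Then $n\ge r_2$, so $f\in\dB^{s_1-3/m}_{n,1}$, and $s_1-\frac3m\le0$. Hence
\[
\|\dD_jb\,\dS_{j-1}f\|_{r_1}\le\|\dD_jb\|_m\|\dS_{j-1}f\|_n\lesssim\beta_j2^{-js_1}\|f\|_{\dB^{s_2}_{r_2,1}},
\]
and (b) applies.

For the second sum, take $\frac1m=\min\{\frac1p,1-\frac1{r_2}\}$ and $\frac1n=\frac1m+\frac1{r_2}$. Then $1\le n\le r_1$, and each term has $L^n$ norm $\lesssim\beta_j2^{-j(s_2+3/m)}\|f\|_{\dB^{s_2}_{r_2,1}}$. Since $s_2+\frac3m>0$, the sum lies in $\dB^{s_2+3/m}_{n,1}\hookrightarrow\dB^{s_1}_{r_1,1}$.

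Finally, $\|\dS_{j-1}b\|_\infty\lesssim\|b\|_Y$, so $\dot T_b$ is bounded on $\dB^{s_1}_{r_1,1}$. For the $\tL^\infty_T$ version, take the supremum in time in each dyadic estimate.
\end{proof}

In particular, $\cY$ is a Banach algebra. If $r$ lies between $2$ and $p$ (endpoints included), then $p<6$ gives $\frac1r-\frac1p<\frac13<\frac1r+\frac1p$. Consequently
\begin{equation}\label{mult}
\|bf\|_{X_r}\lesssim\|b\|_{\cY}\|f\|_{X_r}\qquad\text{for $r$ between $2$ and $p$.}
\end{equation}

We also need a standard lemma on changes of variables. Its first part goes back to Vishik \cite{V}.

\begin{lemma}\label{compo}
Let $\Phi_t$, $t\in[0,T]$, be measure-preserving $C^1$ diffeomorphisms of $\R^3$, jointly continuous in $(t,y)$, with $\|D\Phi_t-I\|_\infty\le\frac12$. Let $1<r\le p$ and $-1<s\le\frac3r$. Assume that either
\[
\text{\rm(i)}\ \ s<1,\qquad\text{or}\qquad\text{\rm(ii)}\ \ s\le1+\tfrac3p\ \text{ and }\ \|D\Phi-I\|_{\tL^\infty_T(Y)}\le1 .
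\]
Then composition with $\Phi^{\pm1}$ is bounded on $\dB^s_{r,1}$, uniformly in $t$, and on $\tL^\infty_T(\dB^s_{r,1})$. For fixed $f\in\dB^s_{r,1}$, the maps $t\mapsto f\circ\Phi_t^{\pm1}$ are continuous in $\dB^s_{r,1}$.
\end{lemma}

\begin{proof}
By density we may take $f$ to be a finite sum of dyadic blocks. We have
\[
\|\dD_j((\dD_kf)\circ\Phi_t^{\pm1})\|_r\lesssim2^{-|j-k|}\|\dD_kf\|_r .
\]
For $j\ge k$ this follows from (a) and the chain rule, in every Lebesgue norm. For $j<k$ it follows by duality, because the compositions with $\Phi_t$ and $\Phi_t^{-1}$ are adjoint to each other. Summation proves the bounds in case (i).

In case (ii), put $A=(D\Phi)^{-1}=\adj D\Phi$. Then
\begin{equation}\label{grad}
\nabla(f\circ\Phi)=(D\Phi)^T(\nabla f)\circ\Phi,\qquad\nabla(f\circ\Phi^{-1})=(A^T\nabla f)\circ\Phi^{-1}.
\end{equation}
For $0\le s-1\le\frac3p$, Lemma \ref{product} shows that multiplication by $D\Phi$ or $A$ is bounded at regularity $s-1$. So the bounds for $s$ follow from those for $s-1$, and we conclude by induction.

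If $f\in L^r$, then $t\mapsto f\circ\Phi_t^{\pm1}$ is continuous in $L^r$: this is clear for $f\in C_c$, and the compositions are isometries. Thus each dyadic block is continuous in time, and the $\tL^\infty_T$ bound gives continuity in $\dB^s_{r,1}$.
\end{proof}

\section{Elliptic estimates with variable coefficients}

Fix $K\ge1$. We call a real function $\rho=\bar\rho+b$ \emph{admissible} if $\bar\rho$ is constant, $K^{-1}\le\rho\le K$ and $\|b\|_Y\le K$. In Sections 3 and 4 all constants depend only on $p$ and $K$, unless stated otherwise.

On $\cH=\cP L^2$ consider the operator $\cM v=\cP(\rho v)$. It is self-adjoint and $\cM\ge K^{-1}$, so $\|\cM^{-1}\|\le K$. For $\cP=\mathbb P$, solving $\cM v=g$ amounts to writing $\rho v=g-\nabla\Pi$ with $\diverg(\rho^{-1}\nabla\Pi)=\diverg(\rho^{-1}g)$. The following proposition is thus an estimate for the pressure equation.

\begin{proposition}\label{elliptic}
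If $\rho$ is admissible and $g\in\cH\cap X_2$, then $\|\cM^{-1}g\|_{X_2}\lesssim\|g\|_{X_2}$. Hence $\cM^{-1}$ extends to a bounded right inverse of $\cM$ on $\cP X_2$.
\end{proposition}

\begin{proof}
Split $b=b'+b''$ with $b'=\dS_kb$, and set $d_k=2^{k/2}\|b''\|_6+2^{-k/2}\|\nabla b'\|_6$. By (a),
\[
d_k\lesssim\sum_l2^{-|k-l|/2}\,2^{l/2}\|\dD_lb\|_6,\qquad\text{so}\qquad\sum_kd_k\lesssim\|b\|_{\dB^{1/2}_{6,1}}\lesssim1 .
\]
We claim that, for $n=2$ and $n=3$,
\begin{equation}\label{Sk}
2^{k/2}\|[\dS_k,b]w\|_2\lesssim d_k\,2^{k(3/n-1)}\|w\|_n .
\end{equation}
Indeed, the inequalities of H\"older and Bernstein give
\[
\|\dS_k(b''w)\|_2+\|b''\dS_kw\|_2\lesssim2^{k(3/n-1)}\|b''\|_6\|w\|_n .
\]
With $\frac1m=\frac12-\frac1n$, inequality \eqref{comm} gives
\[
\|[\dS_k,b']w\|_2\lesssim2^{-k}\|\nabla b'\|_m\|w\|_n\lesssim2^{k(3/n-2)}\|\nabla b'\|_6\|w\|_n .
\]
This proves the claim.

Now let $v=\cM^{-1}g\in\cH$, and define
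\[
v^k=v-\dS_kv,\qquad g^k=g-\dS_kg,\qquad x_k=2^{k/2}\|v^k\|_2,\qquad N_k=\sum_{l\le k}x_l .
\]
Since $v\in L^2$, each $N_k$ is finite and $N_k\to0$ as $k\to-\infty$. The tail $v^k$ belongs to $\cH$ and satisfies $\cM v^k=g^k+\cP[\dS_k,b]v$. Hence
\[
x_k\le K2^{k/2}\|g^k\|_2+K2^{k/2}\|[\dS_k,b]v\|_2 .
\]
Write $v=v^{k-1}+\dS_{k-1}v$. As $\dD_lv=v^l-v^{l+1}$, we have
\[
\|\dS_{k-1}v\|_3\lesssim\sum_{l\le k-2}2^{l/2}\|\dD_lv\|_2\le2N_{k-1}.
\]
Apply \eqref{Sk} to $v^{k-1}$ with $n=2$, and to $\dS_{k-1}v$ with $n=3$. This gives $x_k\le K2^{k/2}\|g^k\|_2+Cd_kN_{k-1}$, that is,
\[
N_k\le(1+Cd_k)N_{k-1}+K2^{k/2}\|g^k\|_2 .
\]
Iterating this inequality, we obtain
\[
\|v\|_{X_2}\le2\sum_kx_k\le2Ke^{C\sum_kd_k}\sum_k2^{k/2}\|g^k\|_2\lesssim\|g\|_{X_2}.
\]
The last assertion follows from \eqref{mult} and the density of $\cH\cap X_2$ in $\cP X_2$.
\end{proof}

\section{Linear estimates}

For $0<T\le\infty$, let $E_T$ be the space of $w\in C([0,T];X)$ with finite norm
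\[
\|w\|_{E_T}=\|w(0)\|_X+\|(\partial_tw,\nabla^2w)\|_{L^1_T(X)} .
\]
Integration in time of each block, and the inequality $\|w\|_Y^2\lesssim\|w\|_X\|\nabla^2w\|_X$, give
\begin{equation}\label{ET}
\|w\|_{\tL^\infty_T(X)}+\|w\|_{L^2_T(Y)}\lesssim\|w\|_{E_T}.
\end{equation}

\begin{proposition}\label{linear}
Let $\rho$ be admissible, $0<T\le\infty$, $w_0\in\cP X$ and $f\in L^1_T(X)$. The problem
\[
\cP(\rho\,\partial_tw)-\Delta w=\cP f,\qquad\cP w=w,\qquad w(0)=w_0
\]
has a unique solution in $E_T$, and $\|w\|_{E_T}\lesssim\|w_0\|_X+\|f\|_{L^1_T(X)}$.
\end{proposition}

We first work on $\R_+$, with zero initial data and complex-valued fields. For $r$ between $2$ and $p$, let $\cF^r=L^1(\R_+;X_r)$. Let $\cE^r$ be the space of $w=\cP w\in C(\R_+;X_r)$ with $w(0)=0$, normed by $\|(\partial_tw,\nabla^2w)\|_{\cF^r}$. By \eqref{mult},
\[
L_\rho w=\cP(\rho\,\partial_tw)-\Delta w
\]
defines a bounded operator from $\cE^r$ to $\cP\cF^r$. For a complex constant $z$ it is just $L_z=z\partial_t-\Delta$.

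\begin{lemma}\label{frozen}
For $\operatorname{Re}z>0$ the operator $L_z:\cE^r\to\cP\cF^r$ is invertible, and $G_z=\partial_tL_z^{-1}\cP$ is a holomorphic family of bounded operators on $\cF^r$. If $r_1,r_2$ lie between $2$ and $p$, $0\le\frac1{r_1}-\frac1{r_2}\le\frac16$, and $\rho$ is admissible, then
\begin{equation}\label{gain}
\|[\rho,G_z]f\|_{\cF^{r_1}}\lesssim\|f\|_{\cF^{r_2}} .
\end{equation}
All bounds are locally uniform in $z$.
\end{lemma}

\begin{proof}
On each dyadic block, the equation $L_zw=\cP f$ with $w(0)=0$ is uniquely solved by Duhamel's formula, and
\[
\partial_tw=z^{-1}\cP f+z^{-2}\int_0^t\Delta e^{(t-\tau)\Delta/z}\cP f(\tau)\,d\tau .
\]
Choose $\psi\in C_c^\infty(\R^3\setminus\{0\})$ equal to $1$ for $\frac1{12}\le|\xi|\le\frac{10}3$. Integration by parts in $\xi$ shows that the kernel of $\psi(D)\Delta e^{t\Delta/z}\cP$ is $O(e^{-ct}(1+|y|)^{-5})$, and the kernel of $\psi(D)\cP$ is a Schwartz function. By parabolic scaling, $\psi(2^{-j}D)G_z$ is therefore convolution in $(t,x)$ with a matrix-valued measure $\mu_j$ such that
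\begin{equation}\label{mu}
\int(1+2^j|y|)\,d|\mu_j|(t,y)\lesssim1 .
\end{equation}
So $G_z$ is bounded on $\cF^r$. Since $\Delta w=z\partial_tw-\cP f$, the operator $L_z$ is invertible. It is affine in $z$, so its inverse is holomorphic.

To prove \eqref{gain}, write
\[
[\rho,G_z]f=\sum_j[\dS_{j-1}b,\mu_j*]\dD_jf+(b-\dot T_b)G_zf-G_z(b-\dot T_b)f .
\]
By Lemma \ref{product}, $b-\dot T_b$ maps $X_{r_2}$ to $X_{r_1}$, which takes care of the last two terms. For the sum, put $\frac1m=\frac1{r_1}-\frac1{r_2}$. As $m\ge6>p$, we have $\|\nabla\dS_{j-1}b\|_m\lesssim2^{j(1-3/m)}\|b\|_Y$. Then \eqref{comm} and \eqref{mu} give
\[
2^{j(3/r_1-1)}\|[\dS_{j-1}b,\mu_j*]\dD_jf\|_{L^1(L^{r_1})}\lesssim2^{j(3/r_2-1)}\|\dD_jf\|_{L^1(L^{r_2})},
\]
and we conclude by (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Call $r$ \emph{good} if $L_\rho:\cE^r\to\cP\cF^r$ is invertible for all admissible $\rho$, with a uniform bound on the inverse. For this it suffices to prove \emph{one} of the following, uniformly for admissible $\rho$:
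\begin{itemize}
\item[(E)] for each $f\in\cP\cF^r$ there is a solution of $L_\rho w=f$ with $\|w\|_{\cE^r}\le C\|f\|_{\cF^r}$;
\item[(A)] every $w\in\cE^r$ satisfies $\|w\|_{\cE^r}\le C\|L_\rho w\|_{\cF^r}$.
\end{itemize}
This is the method of continuity. The functions $\rho_\theta=\bar\rho+\theta b$, $0\le\theta\le1$, are admissible, and $L_{\bar\rho}$ is invertible by Lemma \ref{frozen}. Under either (E) or (A), any invertible $L_{\rho_\theta}$ has an inverse of norm at most $C$. A Neumann series then extends invertibility by a fixed step in $\theta$.

\medskip\noindent\textbf{Step 1.} The exponent $2$ is good.

Give $\cH$ the scalar product $\int\rho\,v\cdot\bar w$. Let $\Lambda\ge0$ be the self-adjoint operator associated with the closed form $\int\nabla v:\nabla\bar w$ on $\cH\cap H^1$. Thus $\cM\Lambda=-\Delta$ and $\|\Lambda^{1/2}v\|_\cH=\|\nabla v\|_2$. For $w_0\in\cH\cap H^1$, the field $w=e^{-t\Lambda}w_0$ solves $\cM\partial_tw=\Delta w$. The inequality $\|v\|_{X_2}\lesssim\|v\|_2^{1/2}\|\nabla v\|_2^{1/2}$ and the spectral theorem give
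\[
\|\partial_tw\|_{X_2}\lesssim\|\Lambda w\|_\cH^{1/2}\|\Lambda^{3/2}w\|_\cH^{1/2}\lesssim\min\big\{t^{-3/4}\|\nabla w_0\|_2,\ t^{-5/4}\|w_0\|_2\big\}.
\]
Integrating in time and using $\Delta w=\cM\partial_tw$ with \eqref{mult}, we get
\[
\|(\partial_tw,\nabla^2w)\|_{\cF^2}\lesssim\|w_0\|_2^{1/2}\|\nabla w_0\|_2^{1/2}.
\]
Now take any $w_0\in\cP X_2$ and apply this to each of its blocks. The sum $W(t)w_0=\sum_je^{-t\Lambda}\dD_jw_0$ solves the same equation with initial value $w_0$, and $\|(\partial_t,\nabla^2)Ww_0\|_{\cF^2}\lesssim\|w_0\|_{X_2}$. For $f\in\cP\cF^2$ set
\[
w(t)=\int_0^tW(t-\tau)\cM^{-1}f(\tau)\,d\tau .
\]
Then $\partial_tw=\cM^{-1}f+\int_0^tW'(t-\tau)\cM^{-1}f(\tau)\,d\tau$, so $L_\rho w=f$. Proposition \ref{elliptic} and Fubini's theorem give (E).

\medskip\noindent\textbf{Step 2.} If $r_1,r_2$ are as in Lemma \ref{frozen} and one of them is good, so is the other.

Let $\Gamma$ be the positively oriented circle with diameter $[\frac1{2K},2K]$, and write $\oint$ for $\frac1{2\pi i}\int_\Gamma dz$. By (c), the function $m_z=(z-\rho)^{-1}$ is bounded in $\cY$ uniformly for $z\in\Gamma$. It is continuous in $z$, being an inverse in a Banach algebra. Cauchy's theorem gives
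\begin{equation}\label{cauchy}
\oint m_z=1,\qquad\oint G_z=0 .
\end{equation}
We shall also use the identity $L_\rho=L_z+\cP(\rho-z)\partial_t$ on $\cE^r$.

\emph{Suppose that $r_1$ is good.} Let $f\in\cP\cF^{r_2}$. Then
\[
L_\rho L_z^{-1}\cP(m_zf)=\cP(m_zf)+\cP(\rho-z)G_z(m_zf)=\cP(m_zf)-G_zf+\cP[\rho,G_z](m_zf).
\]
By \eqref{cauchy}, the field $w_1=\oint L_z^{-1}\cP(m_zf)$ satisfies
\[
L_\rho w_1=f+e,\qquad e=\cP\oint[\rho,G_z](m_zf).
\]
Lemma \ref{frozen} and \eqref{mult} give $\|w_1\|_{\cE^{r_2}}+\|e\|_{\cF^{r_1}}\lesssim\|f\|_{\cF^{r_2}}$. Solve $L_\rho w_2=e$ in $\cE^{r_1}\hookrightarrow\cE^{r_2}$. Then $w=w_1-w_2$ proves (E) for $r_2$.

\emph{Suppose that $r_2$ is good.} Let $w\in\cE^{r_1}$, $f=L_\rho w$ and $v=\partial_tw$. Since $L_zw=f+\cP(z-\rho)v$, we have
\[
v=G_zf+G_z(z-\rho)v=G_zf+(z-\rho)G_zv+[\rho,G_z]v .
\]
Multiply by $m_z$ and integrate over $\Gamma$. By \eqref{cauchy},
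\[
v=\oint m_z\big(G_zf+[\rho,G_z]v\big).
\]
Hence
\[
\|v\|_{\cF^{r_1}}\lesssim\|f\|_{\cF^{r_1}}+\|v\|_{\cF^{r_2}}\lesssim\|f\|_{\cF^{r_1}}+\|f\|_{\cF^{r_2}}\lesssim\|f\|_{\cF^{r_1}} .
\]
As $\Delta w=\cP(\rho v)-f$, this proves (A) for $r_1$.

Since $|\frac1p-\frac12|<\frac12$, at most three applications of Step 2 show that $p$ is good.

\medskip\noindent\textbf{Step 3.} General $w_0$ and $T$.

The kernel bound in the proof of Lemma \ref{frozen} gives $\|e^{t\Delta}w_0\|_{E_\infty}\lesssim\|w_0\|_X$. Subtracting $e^{t\Delta}w_0$ and extending the source by zero, we obtain existence and the estimate.

For uniqueness when $T<\infty$, let $w$ be a solution with zero data, and extend it by $e^{(t-T)\Delta}w(T)$ for $t>T$. Then $w\in\cE^p$ and $L_\rho w$ vanishes on $(0,T)$. Solving with the same source from time $T$ gives a solution in $\cE^p$ that vanishes on $[0,T]$. It equals $w$, because $L_\rho$ is injective.
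\end{proof}

\section{Local well-posedness in Theorem \ref{th2}}

With Proposition \ref{linear} available, we can follow the scheme of \cite{DM12}. Put $\rho_0=(1+a_0)^{-1}$ and $\sigma_0=\ts(a_0)$. By (c) there is $K$, depending only on $p$, $\kappa$, $\ts$ and a bound for $\|a_0\|_Y$, such that $\rho_0$, $\sigma_0$ and $\sigma_0^{-1}$ are admissible. We normalize pressures to belong to $L^1_T(Y)$.

\subsection{Lagrangian coordinates}

For $v\in L^2_T(Y)$ with $\nabla v\in L^1_T(Y)$, define
\[
\Phi_t(y)=y+\int_0^tv(\tau,y)\,d\tau,\qquad A=\adj D\Phi .
\]
The entries of $A$ are quadratic polynomials in $D\Phi$. Piola's identity $\sum_i\partial_iA_{ij}=0$ and Jacobi's formula give
\begin{equation}\label{piola}
\diverg(Av)=\tr(A\,Dv)=\partial_t\det D\Phi .
\end{equation}

\begin{lemma}\label{change}
There is $\varepsilon_0=\varepsilon_0(p)\in(0,1]$ with the following property. If $\|v\|_{L^2_T(Y)}+\|\nabla v\|_{L^1_T(Y)}\le\varepsilon_0$ and $\diverg(Av)=0$, then $\Phi$ satisfies the assumptions on $\Phi$ in Lemma \ref{compo}, including those in {\rm(ii)}. Composition with $\Phi$ is an isomorphism of $E_T$, with bounds independent of $T$. With $u=v\circ\Phi^{-1}$, one has
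\begin{equation}\label{chain}
\begin{gathered}
(\partial_tf+u\cdot\nabla f)\circ\Phi=\partial_t(f\circ\Phi)\qquad(f\in E_T),\\
(\nabla\phi)\circ\Phi=A^T\nabla(\phi\circ\Phi),\qquad(\diverg F)\circ\Phi=\diverg\big(A(F\circ\Phi)\big)\qquad(\phi,F\in Y).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We have $\|D\Phi-I\|_{\tL^\infty_T(Y)}\le\|Dv\|_{L^1_T(Y)}$. For small $\varepsilon_0$ this gives $\|D\Phi_t-I\|_\infty\le\frac12$, so $\Phi_t$ is a diffeomorphism. By \eqref{piola} it preserves measure. Lemma \ref{compo} then shows that composition with $\Phi^{\pm1}$ is bounded on $X$ and on $Y$.

For finite sums of dyadic blocks, the chain rule and Piola's identity give \eqref{grad}, \eqref{chain}, and
\[
\partial_t(f\circ\Phi^{-1})=\big(\partial_tf-(Av)\cdot\nabla f\big)\circ\Phi^{-1}.
\]
By \eqref{grad}, $\|\nabla(f\circ\Phi^{\pm1})\|_{L^1_T(Y)}\lesssim\|f\|_{E_T}$. The formulas for the time derivatives, with \eqref{mult} and \eqref{ET}, give
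\[
\|\partial_t(f\circ\Phi^{\pm1})\|_{L^1_T(X)}\lesssim\|\partial_tf\|_{L^1_T(X)}+\|v\|_{L^2_T(Y)}\|\nabla f\|_{L^2_T(X)}\lesssim\|f\|_{E_T}.
\]
The bounds and the identities extend by density.
\end{proof}

In the setting of Lemma \ref{change}, $\Phi$ is the flow of $u$, so the transport equation for $a$ means $a=a_0\circ\Phi^{-1}$. By \eqref{chain}, the other equations of \eqref{MHD} are equivalent to the following system for $U=(v,h,P)=(u,B,\Pi)\circ\Phi$:
\begin{equation}\label{lag}
\left\{\begin{aligned}
&\rho_0\partial_tv-\Delta v+\nabla P=f,\qquad\diverg v=\diverg R,\\
&\sigma_0^{-1}\partial_th-\Delta h=g,\qquad(v,h)|_{t=0}=(u_0,B_0),
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{rhs}
\begin{aligned}
f&=\diverg\big((AA^T-I)\nabla v\big)+(I-A^T)\nabla P+(Ah)\cdot\nabla h,\qquad R=(I-A)v,\\
g&=\sigma_0^{-1}\Big(\nabla\sigma_0\cdot\nabla h+\diverg\big(\sigma_0(AA^T-I)\nabla h\big)+(Ah)\cdot\nabla v\Big).
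\end{aligned}
\end{equation}

\subsection{Local existence}

On $\mathbb E_T=E_T\times E_T\times L^1_T(Y)$ we use the quantity
\[
|U|_T=\|(\partial_tv,\partial_th)\|_{L^1_T(X)}+\|(\nabla v,\nabla h,P)\|_{L^1_T(Y)}+\|(v,h)\|_{L^2_T(Y)} .
\]
It defines a complete metric on the elements with given initial values, and $|U|_T\to0$ as $T\to0$ for each fixed $U$.

\medskip\noindent\textbf{Step 1.} The linear system.

Regard $f,g,R$ in \eqref{lag} as given, with $R(0)=0$ and
\[
\|(f,g,R)\|_*:=\|(f,g,\partial_tR)\|_{L^1_T(X)}+\|\diverg R\|_{L^1_T(Y)}<\infty .
\]
Then $\|\mathbb QR\|_{E_T}\lesssim\|(f,g,R)\|_*$. The field $w=v-\mathbb QR$ is divergence free and must solve
\[
\mathbb P(\rho_0\partial_tw)-\Delta w=\mathbb P(f-\rho_0\partial_t\mathbb QR),\qquad w(0)=u_0 .
\]
The pressure is then given by $\nabla P=\mathbb Q(f-\rho_0\partial_tv+\Delta v)$. Apply Proposition \ref{linear} to $w$ with $\cP=\mathbb P$, and to $h$ with $\cP=\mathrm{Id}$. We find a unique solution $U\in\mathbb E_T$, and
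\begin{equation}\label{linU}
|U|_T\lesssim\|(u_0,B_0)\|_X+\|(f,g,R)\|_* .
\end{equation}
Let $U_L\in\mathbb E_\infty$ be the solution for $f=g=R=0$. For $U\in\mathbb E_T$, let $\Psi(U)$ be the solution with $(f,g,R)$ given by \eqref{rhs}. Thus $\Psi(0)=U_L$.

\medskip\noindent\textbf{Step 2.} Estimates of the right-hand sides.

We have $\|D\Phi-I\|_{L^\infty_T(Y)}+\|\partial_tD\Phi\|_{L^2_T(X)}\lesssim|U|_T$. Also $R(0)=0$ and, by \eqref{piola},
\[
\partial_tR=(I-A)\partial_tv-(\partial_tA)v,\qquad\diverg R=\tr\big((I-A)Dv\big).
\]
Leave aside the term $\sigma_0^{-1}\nabla\sigma_0\cdot\nabla h$. What remains of $(f,g,R)$ is a finite sum of multilinear expressions in $U$, each of degree at least two. Each is bounded in $\|\cdot\|_*$ by the product of the quantities $|\cdot|_T$ of its arguments. This follows from the product laws
\[
L^\infty_T(\cY)\cdot L^1_T(Y)\subset L^1_T(Y),\qquad L^\infty_T(\cY)\cdot L^1_T(X)\subset L^1_T(X),\qquad L^2_T(Y)\cdot L^2_T(X)\subset L^1_T(X).
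\]
The first handles $\diverg R$ and the second-order terms. The second handles $(I-A^T)\nabla P$ and $(I-A)\partial_tv$. The third, together with the second, handles $(\partial_tA)v$, $(Ah)\cdot\nabla h$ and $(Ah)\cdot\nabla v$.

For the term left aside, splitting $\sigma_0$ at frequency $2^k$ gives $\|\nabla\sigma_0\cdot\nabla h\|_{L^1_T(X)}\lesssim\omega(T)|U|_T$, where
\[
\omega(T)=\inf_k\big(\|\nabla\sigma_0-\dS_k\nabla\sigma_0\|_X+T^{1/2}\|\dS_k\nabla\sigma_0\|_Y\big).
\]
Clearly $\omega(T)\to0$ as $T\to0$. If $\ts$ is constant, the term is absent and we set $\omega(T)=0$ for all $T\le\infty$.

Applying \eqref{linU} to differences, we obtain $C_1=C_1(p,K)$ such that, whenever $|U|_T,|U'|_T\le1$,
\begin{equation}\label{contr}
|\Psi(U)-\Psi(U')|_T\le C_1\big(\omega(T)+|U|_T+|U'|_T\big)|U-U'|_T .
\end{equation}

\noindent\textbf{Step 3.} The fixed point.

Let $\varepsilon=\min\{\varepsilon_0,\frac1{6C_1}\}$, and suppose that
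\begin{equation}\label{small}
\omega(T)\le\varepsilon,\qquad|U_L|_T\le\varepsilon/2 .
\end{equation}
This holds for all small $T$. Let $\mathcal B_T$ be the set of $U\in\mathbb E_T$ with initial values $(u_0,B_0)$ and $|U|_T\le\varepsilon$. By \eqref{contr}, $\Psi$ is $\frac12$-Lipschitz on $\mathcal B_T$ and $|\Psi(U)|_T\le|U_L|_T+\frac12|U|_T\le\varepsilon$ there. So $\Psi$ has a unique fixed point $U\in\mathcal B_T$, and
\begin{equation}\label{fix}
|U|_T\le2|U_L|_T\lesssim\|(u_0,B_0)\|_X .
\end{equation}

The fixed point satisfies $\diverg(Av)=0$, so Lemma \ref{change} applies. Therefore $(a,u,B,\Pi)=(a_0,v,h,P)\circ\Phi^{-1}$ solves \eqref{MHD}, and
\begin{equation}\label{final1}
\|(u,B)\|_{E_T}+\|\nabla\Pi\|_{L^1_T(X)}\lesssim\|(u_0,B_0)\|_X .
\end{equation}
The assumption $\frac3q\le1+\frac3p$ lets us use Lemma \ref{compo} with $r=q$ and $s=\frac3q$. It gives
\begin{equation}\label{final2}
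a\in C([0,T];\dB^{3/q}_{q,1}),\qquad\|a\|_{\tL^\infty_T(\dB^{3/q}_{q,1})}\lesssim\|a_0\|_{\dB^{3/q}_{q,1}} .
\end{equation}
If $a_0\in B^{3/q}_{q,1}$, then $a\in C([0,T];L^q)$ and $\|a(t)\|_q=\|a_0\|_q$. By (d), \eqref{final2} then holds in $B^{3/q}_{q,1}$ too. In view of \eqref{ET}, the solution belongs to the required class.

\subsection{Uniqueness}

The class \eqref{class} grows with $p$ and $q$, so we may assume $3<p=q<6$. Consider any solution in this class. The equations and \eqref{mult} show that $u,B\in E_T$. Since $u\in L^1_T(C^1_b)$ is divergence free, it has a measure-preserving $C^1$ flow $\Phi$. On a short interval $[0,T']$ we have $\|D\Phi_t-I\|_\infty\le\frac12$.

Because $\frac3p<1$, Lemma \ref{compo}(i) gives $v=u\circ\Phi\in L^2_{T'}(Y)$ and $(Du)\circ\Phi\in L^1_{T'}(Y)$. Solving the linear equation $\partial_tD\Phi=((Du)\circ\Phi)D\Phi$ in the Banach algebra $\cY$, we find $Dv=\partial_tD\Phi\in L^1_{T'}(Y)$. Also $\diverg(Av)=0$ by \eqref{piola}.

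After shortening $T'$, Lemma \ref{change} applies, so $U=(u,B,\Pi)\circ\Phi$ belongs to $\mathbb E_{T'}$ and is a fixed point of $\Psi$. After shortening it again, \eqref{small} holds and $U\in\mathcal B_{T'}$. Thus any two solutions with the same data agree for a short time.

By continuity they agree up to a maximal time $t_0$. Their common value at $t_0$ satisfies the hypotheses of the theorem, since the lower bound on $1+a$ is transported. If $t_0<T$, the same argument would extend the agreement beyond $t_0$. Hence $t_0=T$.

\section{Global well-posedness in Theorem \ref{th2}}

Let $\ts$ be constant, so that $\omega=0$. By \eqref{linU}, $|U_L|_\infty\le C_2\|(u_0,B_0)\|_X$ with $C_2=C_2(p,K)$. Set $c=\varepsilon/(2C_2)$. If $\|(u_0,B_0)\|_X\le c$, then \eqref{small} holds with $T=\infty$, and the construction of Section 5 gives a global solution. Estimates \eqref{final1} and \eqref{final2}, with \eqref{ET}, are the asserted bounds. The constants depend on $a_0$ only through $K$.

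It remains to check the divergence of $B$ for constant $\ts$, whether the solution is local or global. Suppose that $\diverg B_0=0$. The function $d=\diverg B\in L^2_T(X)$ satisfies
\[
\partial_td-\ts\Delta d=-\diverg(ud),\qquad d(0)=0 .
\]
So $d=-\diverg\theta$, where $\partial_t\theta-\ts\Delta\theta=ud$ and $\theta(0)=0$. By Proposition \ref{linear} and \eqref{ET},
\[
\|d\|_{L^2_t(X)}\lesssim\|\theta\|_{E_t}\lesssim\|ud\|_{L^1_t(X)}\lesssim\|u\|_{L^2_t(Y)}\|d\|_{L^2_t(X)} .
\]
Divide $[0,T]$ into finitely many intervals on which the $L^2(Y)$ norm of $u$ is small. Then $d$ vanishes on each of them in turn. This proves Theorem \ref{th2}.

Finally, take $\ts=1$ and $B_0=0$. The map $\Psi$ preserves the closed condition $h=0$, so the solution has $B=0$ and solves \eqref{NS}. Conversely, every solution of \eqref{NS} solves \eqref{MHD} with $B=0$, so uniqueness carries over. This proves Theorem \ref{th1}, and with it Theorem \ref{thZY}. \qed

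\end{document}
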